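\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Rd}{{\mathbb{R}^{d}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\lah}{\alpha_h}
\newcommand{\uah}{\beta_h}
\newcommand{\rr}{\Upsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title[Regularity of fundamental solutions by interpolation]{Regularity of fundamental solutions for L\'evy-type operators: a short proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

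\begin{abstract}
We give a short proof of Szczypkowski's H\"older estimates for the fundamental solution of a non-symmetric L\'evy-type operator and for its first and second derivatives. A single interpolation between two direct bounds on the parametrix integral replaces the cancellation estimates and treats all three orders at once.
\end{abstract}

\maketitle

\section{Introduction}

L\'evy-type operators generate Markov processes whose jump intensity varies with the position. Their fundamental solutions have been constructed by the parametrix method in increasing generality, see \cite{CZ16,KSV,GS,S24,CZ20,MS}. This note concerns the operators of \cite{GS} and \cite{S24}. A model case is
$$
\LL f(x)=\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\langle z,\nabla f(x)\rangle\big)\frac{\kappa(x,z)}{|z|^{d+\alpha}}\,dz\,,
$$
where $1<\alpha<2$, and $\kappa$ lies between two positive constants and is $\beta$-H\"older in $x$.

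Gradient bounds for fundamental solutions can be found in \cite{CZ16,KSV,GS,S24,CZ20}. Liu, Song and Xie \cite{LSX} obtained H\"older continuity of the gradient for a class of stable-type operators with additional symmetry. The closest work to ours is that of Szczypkowski \cite{S23}. For all the operators of \cite{GS,S24}, he proved pointwise H\"older estimates of every order below $\alpha+\min(\alpha,\beta)$, where $\alpha$ is the lower scaling index. His proof treats the kernel, its gradient and its Hessian in turn. At each order it establishes cancellations in the integrals of the frozen kernels, and a further argument shows that the Hessian exists.

We prove the same results in a simpler way. The parametrix remainder is the integral over $s\in(0,t)$ of a function that can be written in two ways:
$$
\phi_s(x)=\int_{\Rd}p_z(t-s,z-x)\,q(s,z,y)\,dz=\int_{\Rd}p_{x+v}(t-s,v)\,q(s,x+v,y)\,dv\,.
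$$
Here $p_w$ is the heat kernel with the coefficient frozen at $w$. Think of the model case, with $s$ close to $t$. In the first integral $x$ appears only as the argument of a smooth kernel, so the $C^m$ norm of $\phi_s$ is $O((t-s)^{-m/\alpha})$ for every $m$. In the second integral $x$ no longer appears in that argument, so the $C^\theta$ norm stays bounded for $\theta<\min(\alpha,\beta)$. By interpolation, the $C^a$ norm is at most of order
$$
(t-s)^{-\frac{m}{m-\theta}\cdot\frac{a-\theta}{\alpha}}\,.
$$
If $a<\alpha+\theta$, this is integrable once $m$ is large. Thus we need no cancellation estimates, no splitting of the time integral, and no separate argument for the existence of derivatives.

We use no lemma of \cite{S23}, and no earlier regularity result for the fundamental solution. Our inputs are the estimates from its construction listed in Lemma~\ref{lem:input}. They are taken from results of \cite{GS,S24} on which \cite{S23} also relies. Interpolation of H\"older norms is classical \cite{H}, and so is its use in semigroup proofs of Schauder estimates, see Lunardi \cite{L}. The device of balancing a low order bound against derivatives of very high order is known from the study of densities of stochastic equations, see Debussche and Fournier \cite{DF} and Bally and Caramellino \cite{BC}. Our contribution is to apply it to the two forms of $\phi_s$.

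\section{The setting and main results}

The assumptions are those of \cite{S23}. The symbols $\land$ and $\vee$ stand for minimum and maximum. Fix $d\in\N$ and a non-increasing $\nu\colon[0,\infty)\to[0,\infty]$ with $0<\int_{\Rd}(1\land|x|^2)\nu(|x|)\,dx<\infty$. For $r>0$ put
$$
h(r):=\int_{\Rd}\Big(1\land\frac{|x|^2}{r^2}\Big)\nu(|x|)\,dx\,,\qquad K(r):=r^{-2}\int_{|x|<r}|x|^2\nu(|x|)\,dx\,.
$$
Let $J$ and $\kappa$ be Borel functions on $\Rd$ and $\Rd\times\Rd$. The conditions below are understood for all $x,x',z\in\Rd$ and $\lambda,r\in(0,1]$:
\begin{gather}
\gamma_0^{-1}\nu(|z|)\leq J(z)\leq\gamma_0\,\nu(|z|)\,,\label{a:J}\\
\kappa_0\leq\kappa(x,z)\leq\kappa_1\,,\qquad |\kappa(x,z)-\kappa(x',z)|\leq\kappa_2|x-x'|^\beta\,,\label{a:kappa}\\
h(r)\leq C_h\lambda^{\lah}h(\lambda r)\,,\label{a:low}\\
h(r)\geq c_h\lambda^{\uah}h(\lambda r)\,,\label{a:up}\\
\Big|\int_{r\leq|z|<1}z\,\kappa(x,z)J(z)\,dz\Big|\leq\kappa_3\,rh(r)\,,\label{a:d1}\\
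\Big|\int_{r\leq|z|<1}z\,[\kappa(x,z)-\kappa(x',z)]J(z)\,dz\Big|\leq\kappa_4|x-x'|^\beta rh(r)\,.\label{a:d2}
\end{gather}
Here $\beta\in(0,1)$, $\lah,\uah\in(0,2]$, $\gamma_0,C_h\geq1$, $c_h\in(0,1]$, $\kappa_0,\kappa_1>0$ and $\kappa_2,\kappa_3,\kappa_4\geq0$.

\begin{defn}
Condition (PQ) consists of \eqref{a:J}--\eqref{a:low} together with one of the following:
\begin{itemize}
\item[(P1)] $\lah>1$;
\item[(P2)] \eqref{a:up} with $\lah\leq\uah<1$;
\item[(P3)] $J(z)$ and $\kappa(x,z)$ are even in $z$;
\item[(Q1)] $\lah=1$, \eqref{a:d1} and \eqref{a:d2};
\item[(Q2)] \eqref{a:up}--\eqref{a:d2} with $\lah\leq\uah<1$ and $1-\lah<\beta\land\lah$.
\end{itemize}
We write $\sigma$ for the function $h$ and the constants, $\beta$ included, that occur in the case at hand.
\end{defn}

Under (P1), (Q1) and (Q2) the operator is
$$
\LL^\kappa f(x):=\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\langle z,\nabla f(x)\rangle\big)\kappa(x,z)J(z)\,dz\,.
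$$
The expression in parentheses is replaced by $f(x+z)-f(x)$ under (P2), and by $\frac12(f(x+z)+f(x-z)-2f(x))$ under (P3). Putting $\kappa(w,z)$ in place of $\kappa(x,z)$, with $w$ fixed, gives a L\'evy operator. We denote its heat kernel by $p_w(t,y-x)$. In \cite{GS,S24,S23} it is called $p^{\mathfrak K_w}(t,x,y)$.

The fundamental solution of $\partial_tu=\LL^\kappa u$ from \cite[Theorem~1.1]{GS} and \cite[Theorem~2.1]{S24} is, by construction,
\begin{equation}\label{e:rep}
p^\kappa(t,x,y)=p_y(t,y-x)+\int_0^t\int_{\Rd}p_z(t-s,z-x)\,q(s,z,y)\,dz\,ds\,,
\end{equation}
where $q$ is the sum of Levi's series, see \cite[Theorem~3.7]{GS} and \cite[Theorem~6.2]{S24}. Set
$$
R_t:=h^{-1}(1/t)\,,\qquad \rr_t(x):=R_t^{-d}\land\frac{tK(|x|)}{|x|^d}\,.
$$

\begin{theorem}\label{thm:main}
Suppose that {\rm(PQ)} holds, and that $k\in\{0,1,2\}$ and $r_0\in[0,1]$ satisfy
$$
k+r_0<\lah+\beta\land\lah\,.
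$$
Then $p^\kappa(t,\cdot,y)\in C^k(\Rd)$ for all $t>0$ and $y\in\Rd$. Given $T>0$, there is $c=c(d,T,\sigma,r_0)$ such that
\begin{align}
|\nabla_x^kp^\kappa(t,x,y)|&\leq c\,R_t^{-k}\,\rr_t(y-x)\,,\label{e:main1}\\
|\nabla_x^kp^\kappa(t,x,y)-\nabla_{x'}^kp^\kappa(t,x',y)|&\leq c\,(|x-x'|^r\land1)\,R_t^{-k-r}\big(\rr_t(y-x)+\rr_t(y-x')\big)\label{e:main2}
\end{align}
whenever $t\in(0,T]$, $x,x',y\in\Rd$ and $r\in[0,r_0]$.
\end{theorem}

The cases $k=0,1,2$ give Theorems~2.1, 2.2 and~2.3 of \cite{S23}, respectively. In that paper the dependence of $c$ on $\beta$ is implicit, through the choice of an auxiliary exponent $\beta_1\leq\beta$.

From now on (PQ) is in force and $T>0$ is fixed.

\section{Preliminaries}

The letter $c$ denotes constants that depend only on $d,T,\sigma$ and on the exponents $a,b,\theta,m$ introduced below. The function $h$ is a decreasing bijection of $(0,\infty)$, by \cite[Lemma~5.1]{GS} and \eqref{a:low}. Hence $R_t$ increases with $t$. Moreover,
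\begin{equation}\label{e:scale}
(t/s)^{1/2}\leq R_t/R_s\leq c\,(t/s)^{1/\lah}\,,\qquad 0<s\leq t\leq T\,.
\end{equation}
The first inequality holds because $r^2h(r)$ is non-decreasing. The second is \eqref{a:low} with $r=R_t$ and $\lambda=R_s/R_t$. Here we use that, $h$ being monotone, \eqref{a:low} extends to $r\leq R_T$ with the constant $C_h(R_T\vee1)^2$.

We next state what we take from the construction of $p^\kappa$. There are two estimates for $\rr$, two for the frozen kernels, and two for $q$.

\begin{lemma}[\cite{GS,S24}]\label{lem:input}
Let $0<\theta<b<\beta\land\lah$ and $m\in\N$, and put
$$
H_t(x):=t^{-1}\big(R_t^b+(|x|^b\land1)\big)\rr_t(x)\,.
$$
For $0<s<t\leq T$ and $x,x',y,v,w,w'\in\Rd$ we have
\begin{align}
\rr_t(x+v)&\leq c\,\rr_t(x)\qquad\text{if }|v|\leq R_t\,,\label{e:shift}\\
(\rr_{t-s}*H_s)(x)&\leq c\,(t^{-1}+s^{-1}R_s^b)\,\rr_t(x)\,,\label{e:conv}\\
|\nabla_x^jp_w(t,x)|&\leq c\,R_t^{-j}\,\rr_t(x)\qquad\text{if }0\leq j\leq m\,,\label{e:p1}\\
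|p_w(t,x)-p_{w'}(t,x)|&\leq c\,(|w-w'|^\beta\land1)\,\rr_t(x)\,,\label{e:p2}\\
|q(t,x,y)|&\leq c\,H_t(y-x)\,,\label{e:q1}\\
|q(t,x,y)-q(t,x',y)|&\leq c\,(|x-x'|/R_t)^\theta\big(H_t(y-x)+H_t(y-x')\big)\,.\label{e:q2}
\end{align}
\end{lemma}

\begin{proof}[Sources]
For \eqref{e:shift} see \cite[Corollary~5.10]{GS}. Inequality \eqref{e:p1} is \cite[Proposition~2.1]{GS} and \cite[Proposition~4.1]{S24}, both stated for derivatives of every order. For \eqref{e:p2} see \cite[Theorem~2.11]{GS} and \cite[Proposition~5.3]{S24}.

The other estimates are written in those papers in terms of $\rho_\gamma^\eta(t,x):=R_t^\gamma(|x|^\eta\land1)t^{-1}\rr_t(x)$, so that $H_t=(\rho_b^0+\rho_0^b)(t,\cdot)$. We get \eqref{e:q1} and \eqref{e:q2} from \cite[(37), (38)]{GS} and \cite[(53), (54)]{S24}, with the fixed exponents $\beta_1=b$ and $\gamma=b-\theta$. Finally, for $\eta\in\{0,b\}$, \cite[Lemma~5.17(b)]{GS} gives
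$$
\int_{\Rd}\rho_0^0(t-s,x-z)\,\rho_0^\eta(s,z)\,dz\leq c\,\big((t-s)^{-1}+s^{-1}R_s^\eta\big)\rho_0^0(t,x)\,.
$$
Multiplying by $(t-s)R_s^{b-\eta}$ and adding the two cases yields \eqref{e:conv}.
\end{proof}

We work with scale invariant H\"older norms on an open ball $B$ of radius $R$. For $a=n+\eta$, where $n\geq0$ is an integer and $\eta\in(0,1]$, and for $f\in C^n(B)$, let
$$
\|f\|_a:=\sum_{j=0}^nR^j\sup_B|\nabla^jf|+R^a\sup_{x,x'\in B,\ x\neq x'}\frac{|\nabla^nf(x)-\nabla^nf(x')|}{|x-x'|^\eta}\,.
$$
By the mean value theorem, $\|f\|_{a'}\leq c\|f\|_a$ for $0<a'\leq a$. For $m\in\N$ and smooth $f$, the norm $\|f\|_m$ is comparable with $\sum_{j=0}^mR^j\sup_B|\nabla^jf|$. The next inequality is classical, see \cite[Theorem~A.5]{H}. We include its elementary proof for completeness.

\begin{lemma}\label{lem:interp}
Let $\theta\in(0,1)$, $m\in\N$ and $\theta<a<m$. For $f\in C^\infty(\Rd)$,
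$$
\|f\|_a\leq c\,\|f\|_\theta^{1-\mu}\,\|f\|_m^\mu\,,\qquad\text{where }\ \mu:=\frac{a-\theta}{m-\theta}\,.
$$
The constant does not depend on $B$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Let $A=\|f\|_\theta$ and $D=\|f\|_m$. We may assume $A>0$. Define $\varepsilon\in(0,1)$ by $\varepsilon^{m-\theta}=A/(A+D)$, so that $D\varepsilon^m\leq A\varepsilon^\theta$.

Fix $x\in B$, and let $P$ be the Taylor polynomial of order $m-1$ at $x$ of the function $u\mapsto f(x+\varepsilon(u-x))-f(x)$. Then $|P|\leq c(A\varepsilon^\theta+D\varepsilon^m)\leq cA\varepsilon^\theta$ on $B$. All norms on polynomials of degree less than $m$ are equivalent, so the derivatives of $P$ obey the same bound. Evaluating them at $x$, and using $D\leq A\varepsilon^{\theta-m}$ for $j=m$, we get
\begin{equation}\label{e:taylor}
\sup_B|\nabla^jf|\leq cA\varepsilon^{\theta-j}\,,\qquad1\leq j\leq m\,.
\end{equation}
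It follows that $|\nabla^nf(x)-\nabla^nf(x')|\leq cA\varepsilon^{\theta-a}|x-x'|^\eta$ on $B$. Indeed, for $|x-x'|\leq\varepsilon$ use \eqref{e:taylor} with $j=n+1$. For $|x-x'|>\varepsilon$ use \eqref{e:taylor} with $j=n$, or the definition of $A$ if $n=0$. Hence $\|f\|_a\leq cA\varepsilon^{\theta-a}=cA^{1-\mu}(A+D)^\mu$, and $A\leq cD$.
\end{proof}

\section{Regularity}

Let $\lah<a<\lah+\beta\land\lah$. We choose $\theta$ and $b$, and then an integer $m>a$, so that
\begin{equation}\label{e:choice}
a-\lah<\theta<b<\beta\land\lah\,,\qquad m\mu=\frac{m}{m-\theta}\,(a-\theta)<\lah\,.
\end{equation}
Every sufficiently large $m$ will do, because $a-\theta<\lah$. Put $\delta:=1-(b-\theta)/2<1$.

Fix $t\in(0,T]$ and $x_0,y\in\Rd$. All norms are taken on the ball $B$ with centre $x_0$ and radius $R_t$. For $0<s<t$ let
$$
\phi_s(x):=\int_{\Rd}p_z(t-s,z-x)\,q(s,z,y)\,dz\,,\qquad M_s:=t^{-1}(t/s)^\delta\,\rr_t(y-x_0)\,.
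$$

\begin{lemma}\label{lem:two}
For $0<s<t$ the function $\phi_s$ is smooth on $\Rd$, and
$$
\|\phi_s\|_m\leq c\,(R_t/R_{t-s})^mM_s\,,\qquad\|\phi_s\|_\theta\leq c\,M_s\,.
$$
\end{lemma}

\begin{proof}
Both norms will be controlled by $G(x):=(\rr_{t-s}*H_s)(y-x)$. By \eqref{e:conv}, \eqref{e:shift} and \eqref{e:scale}, for $x\in B$,
\begin{equation}\label{e:G}
\Big(\frac{R_t}{R_s}\Big)^\theta G(x)\leq\frac ct\left[\Big(\frac{R_t}{R_s}\Big)^\theta+R_t^b\,\frac ts\Big(\frac{R_s}{R_t}\Big)^{b-\theta}\right]\rr_t(y-x_0)\leq c\,M_s\,.
\end{equation}
Indeed, the two terms in the brackets are at most $c(t/s)^{\theta/\lah}$ and $R_T^b(t/s)^\delta$, and $\theta/\lah<\delta$ because $\theta/\lah+(b-\theta)/2\leq b/\lah<1$. In particular $G\leq cM_s$ on $B$.

For the first bound we differentiate under the integral sign. By \eqref{e:p1} and \eqref{e:q1},
$$
|\nabla_x^jp_z(t-s,z-x)\,q(s,z,y)|\leq c\,R_{t-s}^{-j}\,\rr_{t-s}(z-x)H_s(y-z)\,,\qquad 0\leq j\leq m\,.
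$$
By \eqref{e:shift} and \eqref{e:conv}, the right side has a majorant that is integrable in $z$, locally uniformly in $x$. The same holds for derivatives of any order, so $\phi_s$ is smooth. For $j\leq m$ we obtain $|\nabla^j\phi_s|\leq cR_{t-s}^{-j}\,G\leq cR_{t-s}^{-j}M_s$ on $B$. Since $R_{t-s}\leq R_t$, this proves the first bound. The case $j=0$ also gives $\sup_B|\phi_s|\leq cM_s$.

For the second bound we substitute $z=x+v$ in $\phi_s(x)$ and $z=x'+v$ in $\phi_s(x')$. Then
\begin{align*}
|\phi_s(x)-\phi_s(x')|&\leq\int_{\Rd}|p_{x+v}(t-s,v)-p_{x'+v}(t-s,v)|\,|q(s,x+v,y)|\,dv\\
&\quad+\int_{\Rd}p_{x'+v}(t-s,v)\,|q(s,x+v,y)-q(s,x'+v,y)|\,dv\\
&\leq c\,(|x-x'|/R_s)^\theta\big(G(x)+G(x')\big)\,.
\end{align*}
In the first integral we used \eqref{e:p2}, \eqref{e:q1} and $|x-x'|^\beta\land1\leq R_T^\theta(|x-x'|/R_s)^\theta$. In the second we used \eqref{e:p1} with $j=0$ and \eqref{e:q2}. For $x,x'\in B$, \eqref{e:G} shows that the last line is at most $c(|x-x'|/R_t)^\theta M_s$. Thus $\|\phi_s\|_\theta\leq cM_s$.
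\end{proof}

\begin{proposition}\label{prop:key}
On $B$ the function $p^\kappa(t,\cdot,y)$ has continuous derivatives of all orders less than $a$, and
$$
\|p^\kappa(t,\cdot,y)\|_a\leq c\,\rr_t(y-x_0)\,.
$$
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:interp} and~\ref{lem:two} give $\|\phi_s\|_a\leq c\,(R_t/R_{t-s})^{m\mu}M_s$. Hence, by \eqref{e:scale} and the substitution $s=tu$,
$$
\int_0^t\|\phi_s\|_a\,ds\leq c\,\rr_t(y-x_0)\int_0^1u^{-\delta}(1-u)^{-m\mu/\lah}\,du\leq c\,\rr_t(y-x_0)\,.
$$
The integral converges because $\delta<1$ and, by \eqref{e:choice}, $m\mu<\lah$. By dominated convergence, $\int_0^t\phi_s\,ds$ has continuous derivatives of all orders less than $a$ on $B$, and they are obtained by differentiating under the integral sign. Therefore $\|\int_0^t\phi_s\,ds\|_a\leq c\,\rr_t(y-x_0)$.

The remaining term of \eqref{e:rep} is smooth, and by \eqref{e:p1} and \eqref{e:shift} it satisfies
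\begin{equation*}
\|p_y(t,y-\cdot)\|_a\leq c\,\|p_y(t,y-\cdot)\|_m\leq c\,\rr_t(y-x_0)\,.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $a$ strictly between $(k+r_0)\vee\lah$ and $\lah+\beta\land\lah$. The exponents $a,b,\theta,m$ can be chosen to depend only on $\lah,\beta,k,r_0$, so the constants below do not depend on $r$. Let $f=p^\kappa(t,\cdot,y)$. Since $a>k$, Proposition~\ref{prop:key} with $x_0=x$ shows that $f\in C^k(\Rd)$ and that \eqref{e:main1} holds. Furthermore, for $r\in[0,r_0]$,
$$
|\nabla^kf(x)-\nabla^kf(x')|\leq c\left(\Big(\frac{|x-x'|}{R_t}\Big)^r\land1\right)R_t^{-k}\big(\rr_t(y-x)+\rr_t(y-x')\big)\,.
$$
If $|x-x'|\geq R_t$, this follows from \eqref{e:main1} at $x$ and at $x'$. If $|x-x'|<R_t$, it follows from Proposition~\ref{prop:key} with $x_0=x$, because $\|f\|_{k+r_1}\leq c\|f\|_a$ for $r_1:=(a-k)\land1\geq r$. Finally,
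$$
(|x-x'|/R_t)^r\land1\leq(R_T\vee1)\,(|x-x'|^r\land1)\,R_t^{-r}\,,
$$
which gives \eqref{e:main2}.
\end{proof}

\end{document}
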